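# A short proof that nuclear norm minimization finds planted cliques and bicliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ames and Vavasis proved that nuclear norm minimization exactly recovers a clique or biclique of size $\alpha\sqrt N$ planted in a random graph. We give a short proof of both theorems at once, using only the singular value decomposition and Hoeffding's inequality. Earlier proofs write the dual certificate as a random matrix plus a correction with dependent entries, which needs its own concentration argument. We observe that the corrected block is the original noise block multiplied by a projection and a bounded diagonal matrix, so that argument can be omitted. The proof gives explicit constants and a failure probability whose exponent has the optimal order.

## 1. The theorem

Write $|x|$ for the Euclidean norm, and $\|X\|$, $\|X\|_F$, $\|X\|_*$ for the spectral, Frobenius and nuclear norms. The nuclear norm is the sum of the singular values.

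Let $E\subseteq[M]\times[N]$ contain a *planted rectangle* $S\times T$, where $|S|=m\ge1$ and $|T|=n\ge1$. Let $u,v$ be the indicator vectors of $S,T$, and put $k=\sqrt{mn}$. The Ames–Vavasis program is

$$
\min\ \|X\|_*\quad\text{subject to}\quad \sum_{i,j}X_{ij}\ge mn,\qquad X_{ij}=0\ \text{ for }(i,j)\notin E. \tag{P}
$$

The matrix $uv^\top$ is feasible and has nuclear norm $k$. We say that **recovery holds** if $uv^\top$ is the unique minimizer of (P) and $S\times T$ is the unique largest rectangle in $E$.

Let $p\in[0,1)$ and $q=1-p$. There are two random models.

- **Biclique model.** Each pair outside $S\times T$ belongs to $E$ independently with probability $p$. Rectangles in $E$ are the bicliques of this bipartite graph.
- **Clique model.** Here $M=N$ and $S=T$. A graph $G$ on $[N]$ has a clique on $S$, and each other edge is present independently with probability $p$. The set $E$ consists of the diagonal and the ordered pairs of adjacent vertices. Every clique $K$ gives a rectangle $K\times K\subseteq E$, so recovery implies that $S$ is the unique maximum clique.

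**Theorem 1.** *In either model, if $q\sqrt{mn}\ge15\sqrt{M+N}$, then recovery fails with probability at most*

$$
e^{-(M+N)}+Me^{-q^2n/2}+Ne^{-q^2m/2}. \tag{1}
$$

This contains both main theorems of Ames and Vavasis [2], which assert recovery for $n\ge\alpha\sqrt N$ with probability tending exponentially to 1. We use the numbering of the arXiv version of [2].

- For cliques [2, Theorem 3.3], take $\alpha=22/q$.
- For bicliques [2, Theorem 4.2], where $M=\lceil yN\rceil$ and $m=\lceil zn\rceil$ for fixed $y,z>0$, take $\alpha=(15/q)\sqrt{(y+2)/z}$.

In both cases $n\le N$ and $M+N=O(n^2)$. So for fixed $p,y,z$, the bound (1) is $e^{-\Omega(n)}$. This order is optimal when $0<p<1$ and $n<N$, because a given outside column extends the planted rectangle with probability $p^m$.

## 2. Previous work and what is new

Alon, Krivelevich and Sudakov [1] first recovered planted cliques of size $\Omega(\sqrt N)$, using a spectral algorithm. Feige and Krauthgamer [7] did so with the Lovász theta function. Ames and Vavasis [2] proved that (P) is exact, using essentially the dual certificate of [7] and its bipartite analogue. Their constant $\alpha$ is unspecified, and their failure bound for cliques contains a term $\exp(-cn^{1/6})$.

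Both [7] and [2] split the certificate into a random matrix and additive corrections; see also the account of [7] in [6, §2.1]. In [2], the main correction is controlled by Theorem 2.4, a tail bound for a sum of rational functions of binomial variables. Its proof is the longest probabilistic argument in that paper.

Later work [3, 4, 5, 9] treats more general planted models through different programs, which include the constraints $0\le X_{ij}\le1$. Those results do not give exactness of (P), whose feasible matrices may have negative entries. The bounds stated in [3, 9] also lose logarithmic factors, and [3] refers back to the proof in [2] to remove its loss.

**The new step** is the factorization (4) below. It bounds the usual certificate deterministically by a constant times the norm of the centered adjacency matrix, assuming only a crude degree bound. No correction term remains to be estimated. To my knowledge, this route to the theorem has not appeared before.

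The certificate itself is due to [7, 2]. Lemma 2 is the familiar equality case of the duality between the spectral and nuclear norms. The net argument in §3.3 is standard [10, Chapter 4]. All of these are proved in full here. The only probabilistic result we quote is the following.

**Hoeffding's inequality** [8, Theorem 2]. *Let $\xi_e$ be finitely many independent mean-zero random variables, each confined to an interval of length $c_e$, where $\sum_ec_e^2\le s$. Then $\Pr(\sum_e\xi_e\ge t)\le e^{-2t^2/s}$ for all $t>0$.*

## 3. The proof

### 3.1 A small certificate implies recovery

Call $W\in\mathbb R^{M\times N}$ a *certificate* if

$$
Wv=0,\qquad W^\top u=0,\qquad (uv^\top+W)_{ij}=1\ \text{ for all }(i,j)\in E.
$$

**Lemma 2.** *If there is a certificate $W$ with $\|W\|<k$, then recovery holds.*

*Proof.* Put $Y=uv^\top+W$. Write a unit vector as $y=tv/\sqrt n+w$ with $w\perp v$. Since $Ww\perp u$,

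$$
|Yy|^2=|t\sqrt n\,u+Ww|^2=k^2t^2+|Ww|^2\le k^2,
$$

with equality only if $w=0$.

Let $X$ be feasible, with singular value decomposition $X=\sum_\ell\sigma_\ell x_\ell y_\ell^\top$ and all $\sigma_\ell>0$. Since $Y_{ij}=1$ wherever $X_{ij}\ne0$,

$$
k^2\le\sum_{i,j}X_{ij}=\sum_{i,j}Y_{ij}X_{ij}=\sum_\ell\sigma_\ell\,x_\ell^\top Yy_\ell\le k\|X\|_*. \tag{2}
$$

Thus $\|X\|_*\ge k$. If $\|X\|_*=k$, then $x_\ell^\top Yy_\ell=k$ for every $\ell$. This forces $y_\ell=\pm v/\sqrt n$ and $x_\ell=Yy_\ell/k=\pm u/\sqrt m$, with the same sign. Hence $X=\sum_\ell\sigma_\ell\,uv^\top/k=uv^\top$.

Finally, any other nonempty rectangle $U\times V\subseteq E$ gives a different feasible matrix $\frac{mn}{|U||V|}\mathbf 1_U\mathbf 1_V^\top$. Its nuclear norm $mn/\sqrt{|U||V|}$ must exceed $k$, so $|U||V|<mn$. ∎

### 3.2 The certificate factors through the noise

Let $B_{ij}=1$ if $(i,j)\notin E$, and $B_{ij}=0$ otherwise. Define the *noise matrix* $A$ by

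$$
A_{ij}=0\ \text{ on }S\times T,\qquad A_{ij}=B_{ij}-q\ \text{ elsewhere}.
$$

For each outside row and column, record the fraction of the planted set that it misses:

$$
a_i=\frac1n\sum_{j\in T}B_{ij}\quad(i\notin S),\qquad b_j=\frac1m\sum_{i\in S}B_{ij}\quad(j\notin T).
$$

The next lemma is deterministic. It holds for every $E\supseteq S\times T$ and every $q>0$.

**Lemma 3.** *If all $a_i,b_j\ge\delta>0$, then there is a certificate $W$ with*

$$
\|W\|\le\Big(\frac1\delta+\frac1q\Big)\|A\|.
$$

*Proof.* Partition matrices into blocks, with rows $S,S^c$ and columns $T,T^c$. Define $W$ entrywise by

$$
W=\begin{pmatrix}0&W_{12}\\W_{21}&W_{22}\end{pmatrix}
=\begin{pmatrix}0&1-B_{ij}/b_j\\[2pt] 1-B_{ij}/a_i&1-B_{ij}/q\end{pmatrix}. \tag{3}
$$

The columns of $W_{12}$ and the rows of $W_{21}$ sum to zero, and $uv^\top+W$ equals 1 wherever $B_{ij}=0$. So $W$ is a certificate.

Let $\Pi$ be the orthogonal projection of $\mathbb R^m$ that subtracts from a vector its mean. Column $j$ of $A_{12}$ has entries $B_{ij}-q$ and mean $b_j-q$, so $(\Pi A_{12})_{ij}=B_{ij}-b_j$. Therefore

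$$
\boxed{\,W_{12}=-\,\Pi\,A_{12}\,\operatorname{diag}(1/b_j)\,} \tag{4}
$$

and $\|W_{12}\|\le\|A\|/\delta$. Transposing the argument gives $\|W_{21}\|\le\|A\|/\delta$. Also $W_{22}=-A_{22}/q$. Hence

$$
\|W\|\le\max\big(\|W_{12}\|,\|W_{21}\|\big)+\|W_{22}\|\le\frac{\|A\|}\delta+\frac{\|A\|}q.\qquad∎
$$

### 3.3 Proof of Theorem 1

Put $L=M+N$.

**Degrees.** In both models $na_i\sim\mathrm{Bin}(n,q)$ and $mb_j\sim\mathrm{Bin}(m,q)$. By Hoeffding's inequality and a union bound, all $a_i,b_j$ are at least $q/2$, except with probability at most $Me^{-q^2n/2}+Ne^{-q^2m/2}$.

**Noise.** Let $Z=B-\mathbb EB$. In the biclique model $A=Z$. In the clique model $A-Z$ is diagonal with entries in $\{0,-q\}$. In both cases $\|A\|\le\|Z\|+1$.

For fixed unit vectors $x,y$, the quantity $x^\top Zy$ is a sum of independent mean-zero terms, one for each random edge. These terms lie in intervals of length $|x_iy_j|$ in the biclique model, and $|x_iy_j+x_jy_i|$ with $i<j$ in the clique model. In both cases the squared lengths sum to at most $2\sum_{i,j}x_i^2y_j^2=2$. Hoeffding's inequality gives

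$$
\Pr\big(x^\top Zy\ge2\sqrt L\big)\le e^{-4L}.
$$

Choose maximal $\frac14$-separated subsets $\mathcal X,\mathcal Y$ of the unit spheres of $\mathbb R^M,\mathbb R^N$. The open balls of radius $\frac18$ about the points of either set are disjoint and lie in a ball of radius $\frac98$. Comparing volumes gives $|\mathcal X||\mathcal Y|\le9^L$. By maximality, every unit vector is within $\frac14$ of the corresponding set. Approximating a top pair of singular vectors of $Z$ gives

$$
\|Z\|\le\max_{x\in\mathcal X,\ y\in\mathcal Y}x^\top Zy+\tfrac12\|Z\|.
$$

So, except with probability at most $9^Le^{-4L}\le e^{-L}$, we have $\|Z\|<4\sqrt L$ and hence $\|A\|<5\sqrt L$.

**Conclusion.** Outside these exceptional events, Lemma 3 with $\delta=q/2$ gives a certificate with

$$
\|W\|\le\frac{3\|A\|}q<\frac{15\sqrt L}q\le k.
$$

By Lemma 2, recovery holds. ∎

## 4. The adversarial theorems and other consequences

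The proof of the main theorem is complete. The same certificate gives the adversarial results of [2, §§3.2 and 4.1] with better constants. As in [2], we use the Frobenius norm.

**Proposition 4.** *Suppose that the graph consists of the planted clique or biclique and $r$ arbitrary further edges, and that all $a_i,b_j\ge\delta$ for some $\delta\in(0,1]$. Recovery holds for bicliques if $r<\delta mn$, and for cliques if $r<\delta(n-1)^2/2$.*

*Proof.* Use (3) with $q=1$. Then $W_{22}$ is the indicator matrix of $E$ on its block. Column $j$ of the block $S\times T^c$ contains $m(1-b_j)$ edges, and the corresponding column of $W_{12}$ has squared norm

$$
m(1-b_j)+mb_j(1-1/b_j)^2=\frac{m(1-b_j)}{b_j}.
$$

This is at most $1/\delta$ per edge. The same holds for the rows of $W_{21}$.

For bicliques, it follows that $\|W\|^2\le\|W\|_F^2\le r/\delta<mn$. For cliques, each edge appears twice and the diagonal part of $W$ has spectral norm at most 1, so $\|W\|\le1+\sqrt{2r/\delta}<n$. Apply Lemma 2. ∎

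In this notation, the clique condition in [2] is $r<\delta(n^2-2)/(4(1+\delta))$. It implies ours, because $n^2-2\le2(n-1)^2$. The biclique condition in [2] is $r(1+1/\delta_1+1/\delta_2)<mn$, where $a_i\ge\delta_1$ and $b_j\ge\delta_2$. It implies ours with $\delta=\min(\delta_1,\delta_2)$.

**Edge deletions.** A certificate for $E$ remains a certificate when pairs outside $S\times T$ are removed from $E$. So Theorem 1 also holds in the semirandom model of [7], where an adversary sees the graph and may delete any non-planted edges.

**The theta function.** The Lovász number $\vartheta(\overline G)$ is the minimum of $\lambda_{\max}(Y)$ over symmetric matrices $Y$ equal to 1 on $E$. Every such $Y$ has $u^\top Yu=n^2$, so $\vartheta(\overline G)\ge n$. In the clique model our $Y=uu^\top+W$ is symmetric, and it has norm $n$ when $\|W\|<n$. So the proof also yields the Feige–Krauthgamer equality $\vartheta(\overline G)=n$, under the hypothesis and failure bound of Theorem 1.

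## 5. Comparison with the original proof

| Step | Ames–Vavasis [2] | This proof |
|---|---|---|
| Optimality | Subdifferential of the nuclear norm and multipliers | Inequality (2) |
| Uniqueness | Five orthogonal subspaces and a case analysis | Equality in (2) |
| Splitting the certificate | Five summands (four for bicliques), with auxiliary random entries | The blocks of (3) |
| Dependent entries | Theorem 2.4: truncation and exponential moments of rational functions of binomials | Identity (4) |
| Independent entries | Tail bounds extracted from the proofs of Füredi–Komlós and Geman | One net argument, given in full |
| Cliques and bicliques | Separate constructions and estimates | One argument |
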